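\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Contact points of interlacers]{Real and non-real contact points of interlacers of hyperbolic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kummer, Naldi and Plaumann asked whether every hyperbolic plane curve has an interlacer that meets it only in real points. We show that the answer is no in every degree $d\ge 8$. For large $d$ there are smooth hyperbolic curves on which a fixed positive proportion of the intersection points of every interlacer are non-real. For smooth quartics, where the question was also open, the answer is yes.
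\end{abstract}

\maketitle

\section{Introduction}

A real form $f(x,y,z)$ of degree $d$ is {\em hyperbolic} if it does not vanish at $e=(0,0,1)$ and, for every $(x,y)\in\R^2$, the polynomial $z\mapsto f(x,y,z)$ has only real zeros. An {\em interlacer} of $f$ is a form $g$ of degree $d-1$ whose zeros in $z$ separate those of $f$, in the weak sense, for every $(x,y)$. By the Helton--Vinnikov theorem \cite{HV}, hyperbolic curves are the curves that carry a definite symmetric determinantal representation, and so they bound the planar feasible sets of semidefinite programming. Interlacers are the input for explicit constructions of determinantal representations \cite{PV,KNP}.

Suppose that the curve $V(f)\subset\PP^2(\C)$ is smooth. An interlacer $g$ meets it in $d(d-1)$ points, counted with multiplicity, and the real ones are points of contact. Let $\nu(f,g)$ be the number of non-real intersection points, and put
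\[
\nu(f)=\min_g\nu(f,g),\qquad \nu_d=\max_f\nu(f).
\]
Here $g$ runs over the interlacers of $f$, and $f$ over the hyperbolic forms of degree $d$ that define smooth curves. These numbers are even. We call $g$ {\em totally real} if $\nu(f,g)=0$.

Kummer, Naldi and Plaumann \cite[Lemma 1.3]{KNP} proved that an extreme ray of the cone of interlacers has at least $(d^2+d-2)/4$ real contact points. Hence
\begin{equation}\label{upper}
\nu_d\le\tfrac12(d-1)(d-2),
\end{equation}
and $\nu_d=0$ for $d\le3$. They asked whether a totally real interlacer always exists \cite[Question 1.6]{KNP}. They obtained a positive answer for quartics that have a bitangent with real contact points, and left the remaining quartics open.

Known results on totally real divisors do not decide the question. Scheiderer's existence theorem \cite{Sch} needs a degree that is large in terms of the curve; see also \cite{LMP}. Extreme rays of cones of non-negative forms on curves are studied in \cite{BBS}. In \cite{Stub} there are smooth plane curves that meet no conic in real points only, but such curves cannot be hyperbolic, since every real line through $e$ meets a hyperbolic curve in real points only.

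Our method has a parallel in the work of Agler, Lykova and Young on rational $\Gamma$-inner functions \cite{ALY}. They attach to such a function a {\em royal polynomial}, which is essentially a non-negative trigonometric polynomial. They parametrize these polynomials by their zeros, and decide extremality by comparing the number of zeros on the circle with the dimension of a space of self-reciprocal polynomials. A count of the same kind gives \eqref{upper}. Our count runs in the opposite direction. When a hyperbolic curve degenerates to some lines and a nest of very small ovals, an interlacer leaves a non-negative trigonometric polynomial on each line. The small ovals force all these polynomials to interpolate the same data, and too few parameters remain for all their zeros to lie on the circle.

There are three main results. The first answers the question.

\begin{theorem}\label{main1}
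For every $d\ge8$ there is a non-empty open set of smooth hyperbolic curves of degree $d$ that have no totally real interlacer.
\end{theorem}

The second shows that \eqref{upper} has the correct order of magnitude.

\begin{theorem}\label{main2}
If $m=\lfloor d/8\rfloor\ge3$ then $\nu_d\ge\frac43m(m-2)$. Consequently
\[
\tfrac1{48}d^2-O(d)\le\nu_d\le\tfrac12d^2 .
\]
\end{theorem}

The construction in \cite[Section 2]{KNP} turns a suitably generic interlacer $g$ into a symmetric pencil of size $d+\frac12\nu(f,g)$. By Theorem \ref{main2}, there are curves for which this size is quadratic in $d$ whichever interlacer is used.

The third result completes the case of smooth quartics. Its proof is topological and is independent of the other two.

\begin{theorem}\label{main3}
Every smooth hyperbolic quartic has a totally real interlacer.
\end{theorem}

Thus $\nu_d=0$ for $d\le4$ and $\nu_d>0$ for $d\ge8$. We do not know whether $\nu_5$, $\nu_6$ and $\nu_7$ vanish.

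\section{Properties of hyperbolic curves and interlacers}

For a square-free hyperbolic form $f$, the interlacers are, up to sign, the non-zero real forms $g$ of degree $d-1$ such that
\begin{equation}\label{sign}
g\,\partial_zf\ge0\quad\text{at every real point of }V(f)
\end{equation}
\cite[Theorem 2.1]{KPV}. From now on we take \eqref{sign} as the definition. The numbers $\nu(f,g)$ and $\nu(f)$ make sense for every irreducible hyperbolic $f$.

A hyperbolic form is {\em strictly hyperbolic} if its zeros in $z$ are simple for all real $(x,y)\ne(0,0)$. This is so whenever $V(f)$ is smooth. We use Nuij's theorem \cite{Nuij}: the strictly hyperbolic forms of degree $d$ make up an open set of real forms, they are dense in the hyperbolic forms, and those with $f(e)=1$ make up a connected set. In particular, every hyperbolic form is a limit of hyperbolic forms that define smooth curves.

\begin{proposition}\label{semi}
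The function $\nu$ is lower semicontinuous on the irreducible hyperbolic forms of degree $d$. Consequently $\nu(f)\le\nu_d$ for every such form $f$.
\end{proposition}

\begin{proof}
Let $f_n\to f$, and choose interlacers $g_n$ of norm one with $\nu(f_n,g_n)=\nu(f_n)$. Pass to a subsequence along which $\nu(f_n)$ equals its lower limit and $g_n\to g$. Every real point of $V(f)$ is a limit of real points of $V(f_n)$, so $g$ satisfies \eqref{sign}. As $f$ is irreducible, $f$ and $g$ are coprime. A non-real common zero of multiplicity $\mu$ is then the limit of $\mu$ common zeros of $f_n$ and $g_n$, and these are eventually non-real. Hence $\nu(f)\le\liminf\nu(f_n)$. For the last statement, approximate $V(f)$ by smooth hyperbolic curves.
\end{proof}

Let $\mathcal P_m$ be the cone of non-negative binary forms $A(x,y)$ of degree $2m$. Write $\lambda=\mathrm e^{2i\theta}$. The polynomials $\lambda^mA(\cos\theta,\sin\theta)$ with $A\in\mathcal P_m\setminus\{0\}$ are the {\em $m$-balanced} polynomials of \cite{ALY}, and real zeros of $A$ correspond to zeros on the unit circle. Part (i) of the next lemma is the parametrization in \cite[Lemma 4.4]{ALY}.

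\begin{lemma}\label{balanced}
{\rm(i)} The forms in $\mathcal P_m$ with exactly $2N$ non-real zeros make up a semialgebraic set of dimension at most $m+N+1$.

{\rm(ii)} Let $\mathcal R_m\subset\mathcal P_m$ consist of $0$ and the forms whose zeros are all real. Then $\mathcal R_m$ is closed and its elements are squares. For $A\in\mathcal R_m$, the quantities $|A(1,w)|$ and $\|A\|$ are comparable, uniformly for $w$ in a compact subset of the upper half-plane.
\end{lemma}

\begin{proof}
A form as in (i) is determined by a positive factor, $m-N$ real double zeros, and $N$ points of the upper half-plane. The first two claims of (ii) are clear. The third follows by compactness, since a form of norm one in $\mathcal R_m$ does not vanish at $(1,w)$.
\end{proof}

\section{Interlacers and nodal curves}

Proposition \ref{semi} does not extend directly to reducible curves, because a limit of interlacers may vanish on a component. As in the theory of limit linear series \cite{EH}, we rescale separately on each component. We compare the different scales by leaving most of the nodes unsmoothed.

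This is possible by Brusotti's theorem \cite{Bru}, \cite[Section 5.5]{BR}: if a plane curve of degree $d$ has only ordinary nodes as singularities, then evaluation at the nodes gives linearly independent functionals on the forms of degree $d$.

\begin{proposition}\label{transfer}
Let $f=f_1\cdots f_s$ be hyperbolic of degree $d$, where the $f_i$ are real, the curves $X_i=V(f_i)$ are smooth, and $V(f)$ has only ordinary nodes. Let $S$ be a conjugation-invariant set of nodes such that the graph with vertices $X_i$ and edges $S$ is connected. Then there are integers $\alpha_i$ and non-zero real meromorphic sections $g_i$ of $\OO(d-1)$ on $X_i$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $g_i$ is holomorphic, except possibly at points of $S$ where $X_i$ meets a component $X_j$ with $\alpha_j<\alpha_i$.
\item[\rm(b)] $g_i\,\partial_zf\ge0$ at the real points of $X_i$ that are not nodes.
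\item[\rm(c)] Let $P\in X_i\cap X_j$. If $\alpha_i=\alpha_j$ then $g_i(P)=g_j(P)$. If $\alpha_i<\alpha_j$ and $P\notin S$ then $g_i(P)=0$.
\item[\rm(d)] The sections $g_1,\dots,g_s$ have altogether at most $\nu_d$ non-real zeros, counted with multiplicity, if we omit zeros at points of $S$ that join components with different $\alpha_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an affine chart at each node $P$, compatibly with conjugation. A form $F$ near $f$ has a unique critical point near $P$. Let $c_P(F)$ be the critical value. The differential of $c_P$ at $f$ is evaluation at $P$. By Brusotti's theorem and the implicit function theorem, there is a semialgebraic analytic arc of real forms $f^t$ with $f^0=f$ and
\[
c_P(f^t)=0\quad(P\notin S),\qquad c_P(f^t)=\pm t\quad(P\in S).
\]
We take the plus sign at non-real points. The signs at real points of $S$ are at our disposal.

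Near a real node, $f^t$ is a unit times a monic quadratic in $z$. The discriminant of this quadratic is a function of the slope of the line through $e$, and for $t=0$ it has a non-degenerate minimum, equal to $0$. The minimum stays equal to $0$ if $P\notin S$. If $P\in S$, it becomes positive for $t>0$ when the sign is chosen correctly. Away from the real nodes the zeros in $z$ are simple and stay real. So $f^t$ is hyperbolic for small $t>0$. The normalization of $V(f^t)$ is obtained by joining the $X_i$ with necks at the points of $S$. It is therefore connected, and $f^t$ is irreducible.

By Proposition \ref{semi}, $f^t$ has an interlacer $g^t$ of norm one with $\nu(f^t,g^t)\le\nu_d$. This is a semialgebraic condition, so we can choose $g^t$ semialgebraically in $t$. After replacing $t$ by a power $t^\kappa$, we may assume that $g^t$ is analytic at $t=0$.

Now let $t$ be a small complex number, and consider the surface
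\[
Y=\{(Q,t):f^t(Q)=0\}.
\]
By the Morse lemma with parameters, $Y$ has local equation $uv=0$ at a node outside $S$, and $uv=t^\kappa$ at a point of $S$. Elsewhere along $t=0$ it is smooth and $t$ is a local coordinate. Separate the two sheets of $Y$ at each node outside $S$.

Regard $g=g^t(Q)$ as a section of $\OO(d-1)$ on $Y$. Since $f^t$ is irreducible for $t>0$, this section vanishes identically on no open subset of $Y$. Let $\alpha_i$ be its order of vanishing along $X_i\times\{0\}$. Then $t^{-\alpha_i}g$ is holomorphic near $X_i\setminus S$, and we define $g_i$ to be its restriction to $X_i$.

Let $P\in S$ lie on $X_i$ and $X_j$, with $u$ a coordinate on $X_i$. The surface $uv=t^\kappa$ is normal. If $\alpha_j\ge\alpha_i$, then $t^{-\alpha_i}g$ is holomorphic off $P$, and hence at $P$. In any case it becomes holomorphic after multiplication by a power of $u$. This proves (a) and shows that $g_i$ is meromorphic. Property (b) follows from \eqref{sign} on dividing by $t^{\alpha_i}>0$ and letting $t\to0$.

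If $P\in X_i\cap X_j$ is not in $S$, then $g$ has the same restriction from both sheets to the curve $u=v=0$, and (c) follows. If $P\in S$ and $\alpha_i=\alpha_j$, then (c) holds because $t^{-\alpha_i}g$ is holomorphic at $P$.

By Hurwitz's theorem, a zero of $g_i$ of order $\mu$ outside $S$ is the limit of $\mu$ zeros of $g^t$ on the corresponding branch of $V(f^t)$. Suppose next that $P\in S$ joins $X_i$ and $X_j$ with $\alpha_i=\alpha_j$. The argument principle shows that $g^t$ has $\operatorname{ord}_Pg_i+\operatorname{ord}_Pg_j$ zeros on the neck near $P$. Since $\nu(f^t,g^t)\le\nu_d$, we obtain (d).
\end{proof}

We shall apply this proposition to curves of the following kind. Let $a$ be a hyperbolic form of degree $2m$ that defines a smooth curve, and suppose that $\Pi(x,y)=a(x,y,0)$ is positive definite and has simple zeros. Denote these zeros by $(1,w_i)$ and $(1,\overline w_i)$, where $\operatorname{Im}w_i>0$ and $1\le i\le m$. A generic small perturbation of $\prod_{l=1}^m(x^2+y^2-lz^2)$ has these properties, so $\Pi$ can be taken arbitrarily close to $(x^2+y^2)^m$. Put
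\[
a_\eps(x,y,z)=a(x,y,\eps z).
\]
The real ovals of $V(a_\eps)$ shrink to $e$ as $\eps\to0$.

Let $\ell_j=z-\lambda_j(x,y)$, $1\le j\le k$, define distinct real lines, no three of them concurrent. We use $(x,y)$ as homogeneous coordinates on each line. The form
\[
\varpi_j=\prod_{l\ne j}(\lambda_j-\lambda_l)
\]
has simple real zeros. For small $\eps>0$, the form $a_\eps$ is positive at the real points of $V(\ell_j)$. It vanishes on this line at $m$ points
\[
P_{ij}(\eps)=(1,y_{ij}(\eps),\zeta_{ij}(\eps)),\qquad \zeta_{ij}=\lambda_j(1,y_{ij}),
\]
and at their conjugates. Here $y_{ij}(\eps)$ is algebraic in $\eps$ and tends to $w_i$. Sections will always be evaluated at these representatives.

The next proposition says that a section on $V(a_\eps)$ can distinguish between the points $P_{i1},\dots,P_{ik}$ only by means of non-real zeros.

\begin{proposition}\label{collapse}
Let $\eps$ run through a sequence tending to $0$, and let $G_\eps$ be a non-zero real holomorphic section of $\OO(d-1)$ on $V(a_\eps)$. Along a subsequence there are integers $n_i\ge0$, and complex numbers $\gamma_i\ne0$ and $\eta_{il}$ depending on $\eps$, such that $G_\eps$ has at least $2\sum_in_i$ non-real zeros and
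\begin{equation}\label{product}
G_\eps(P_{ij}(\eps))=(1+o(1))\,\gamma_i\prod_{l=1}^{n_i}\bigl(\zeta_{ij}(\eps)-\eta_{il}\bigr)\qquad\text{for all }i,j.
\end{equation}
\end{proposition}

\begin{proof}
Transport $G_\eps$ to the fixed curve $V(a)$ by the map $(x,y,z)\mapsto(x,y,\eps z)$. The sections of $\OO(d-1)$ on $V(a)$ form a finite-dimensional space. After multiplication by positive constants, a subsequence therefore converges to a non-zero section. Let $n_i$ be the order of the limit at $(1,w_i,0)$.

Near this point $u=z/x$ is a coordinate on $V(a)$. In the trivialization $x=1$, the rescaled sections are $\psi_{i,\eps}(u)\prod_{l=1}^{n_i}(u-u_{il})$, where $u_{il}\to0$ and $\psi_{i,\eps}$ converges uniformly near $0$ to a function without zeros. The $u_{il}$ and their conjugates give $2\sum_i n_i$ non-real zeros. The point $P_{ij}(\eps)$ corresponds to $u=\eps\zeta_{ij}(\eps)$, which tends to $0$. Hence \eqref{product} holds with $\eta_{il}=u_{il}/\eps$.
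\end{proof}

\section{Curves with no totally real interlacer}

The obstruction behind Theorem \ref{main1} is already present for the four sides of a square. Write $\rho=x^2+y^2$.

\begin{lemma}\label{square}
If $m\ge2$, there are no non-zero forms $A_1,\dots,A_4\in\mathcal R_m$ such that
\begin{equation}\label{congr}
xA_1\equiv-xA_2\equiv-yA_3\equiv yA_4\pmod{\rho^m}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such forms exist, and write $A_j=s_j^2$. The first congruence gives $s_1^2+s_2^2=\beta\rho^m$ with $\beta>0$. So $s_1+is_2$ is a multiple of $(x+iy)^p(x-iy)^{m-p}$ for some $p$. If $0<p<m$ then $\rho$ divides $s_1$, which is impossible because the zeros of $s_1$ are real. Hence $p$ is $0$ or $m$. The same argument applies to $A_3$ and $A_4$. On the unit circle we therefore have
\[
A_1=\tfrac12\beta\bigl(1+\cos(2m\theta+\varphi)\bigr),\qquad A_3=\tfrac12\beta'\bigl(1+\cos(2m\theta+\varphi')\bigr)
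\]
with $\beta,\beta'>0$.

By \eqref{congr}, $xA_1+yA_3$ is $\rho^m$ times a linear form. So the trigonometric polynomial $A_1\cos\theta+A_3\sin\theta$ has degree at most one. Since $2m-1>1$, its coefficients of $\mathrm e^{i(2m+1)\theta}$ and $\mathrm e^{i(2m-1)\theta}$ both vanish. These coefficients are
\[
\tfrac18\bigl(\beta\mathrm e^{i\varphi}-i\beta'\mathrm e^{i\varphi'}\bigr)\quad\text{and}\quad\tfrac18\bigl(\beta\mathrm e^{i\varphi}+i\beta'\mathrm e^{i\varphi'}\bigr).
\]
Hence $\beta=0$, a contradiction.
\end{proof}

\begin{remark}
In the language of \cite{ALY}, the pair $\bigl(2\lambda^m(A_1-A_2)/\beta,\ \lambda^{2m}\bigr)$ is a $\Gamma$-inner function of degree $2m$. Its royal polynomial is a positive multiple of $\lambda^{2m}A_1A_2$, and all its royal nodes lie on the circle. Each pair of opposite sides of the square gives such a function, and the lemma shows that the two are incompatible.
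\end{remark}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{semi}, the smooth hyperbolic curves with $\nu(f)>0$ form an open set. We suppose that $\nu_d=0$ and derive a contradiction.

Write $d=2m+k$ with $k\in\{4,5\}$, so that $m\ge2$. Take
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(x,-x,y,-y).
\]
If $k=5$, also take $\lambda_5=K(x+2y)$ with $K$ large. No three of the lines are concurrent. For small $\eps$, apply Proposition \ref{transfer} to
\[
f=a_\eps\ell_1\cdots\ell_k,
\]
with $S$ consisting of the points $P_{1j}(\eps)$ and their conjugates. We give $V(a_\eps)$ the index $0$ and $V(\ell_j)$ the index $j$.

The node $P_{2j}(\eps)$ is non-real and is not in $S$. By (d), neither $g_0$ nor $g_j$ vanishes there, and so $\alpha_j=\alpha_0$ by (c). Thus all the $\alpha_j$ are equal. It follows that the sections $g_0,\dots,g_k$ are holomorphic, agree at all the nodes, and have no non-real zeros.

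On $V(\ell_j)$ we have $\partial_zf=a_\eps\varpi_j$, and $a_\eps$ is positive at real points. By (b), the binary form $g_j$ changes sign at every zero of $\varpi_j$, and
\[
g_j=\varpi_jA_{j,\eps},\qquad 0\ne A_{j,\eps}\in\mathcal R_m .
\]
Apply Proposition \ref{collapse} to the sections $g_0$. All the $n_i$ are zero, so along a sequence $\eps\to0$,
\[
(\varpi_jA_{j,\eps})(1,y_{ij}(\eps))=(1+o(1))\,\gamma_i\qquad\text{for all }i,j.
\]
By Lemma \ref{balanced}(ii), the norms of all the $A_{j,\eps}$ are comparable to $|\gamma_1|$. Divide by $|\gamma_1|$ and pass to a limit. We obtain non-zero forms $A_j\in\mathcal R_m$ such that $(\varpi_jA_j)(1,w_i)$ does not depend on $j$. Since the forms are real and $\Pi$ has simple zeros,
\begin{equation}\label{modPi}
\varpi_1A_1\equiv\varpi_2A_2\equiv\varpi_3A_3\equiv\varpi_4A_4\pmod\Pi .
\end{equation}

Finally, let $a$ vary so that $\Pi\to\rho^m$, and if $k=5$ let $K\to\infty$. The vector $K^{4-k}(\varpi_1,\dots,\varpi_4)$ tends to
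\[
2(x^2-y^2)(-x-2y)^{k-4}\,(x,\,-x,\,-y,\,y),
\]
where we read $K^0=1$. None of its entries vanishes at $(1,i)$. Evaluating \eqref{modPi} at $(1,w_1)$ and using Lemma \ref{balanced}(ii) again, we see that the norms of $A_1,\dots,A_4$ remain comparable. After a common normalization, a subsequence has non-zero limits in $\mathcal R_m$. Divisibility passes to the limit, and the common factor displayed above is coprime to $\rho$. So the limits satisfy \eqref{congr}, contrary to Lemma \ref{square}.
\end{proof}

For Theorem \ref{main2} we use many lines, and replace the explicit calculation by a count of parameters. An auxiliary curve serves to make the interpolation data generic.

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\nu_d=2N$. We must show that $3N\ge2m^2-4m$. Put $k=2m$ and $r=d-4m$, so that $r\ge4m$. Fix $a$ and $\ell_1,\dots,\ell_k$ as in Section 3, and let
\[
Q_{ij}=(1,w_i,\lambda_j(1,w_i))=\lim_{\eps\to0}P_{ij}(\eps).
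\]

Let $\mathcal U$ be the set of hyperbolic forms $c$ of degree $r$ with the following properties: $V(c)$ is smooth, it meets $V(\Pi)$ transversally, and it meets each $V(\ell_j)$ in $r$ distinct real points that lie on none of the other lines. This set is open. It is non-empty, since it contains a generic strictly hyperbolic approximation to a product of $r$ further lines in general position.

The real-linear map
\begin{equation}\label{eval}
c\longmapsto(c(Q_{ij}))_{i,j}\in\C^{mk}
\end{equation}
on real forms of degree $r$ is surjective. Indeed, the form
\[
L_{ij}=x^{r-2m-k+2}\,\frac{\Pi}{y-w_ix}\prod_{l\ne j}\ell_l
\]
is non-zero at $Q_{ij}$ and vanishes at the other $2mk-1$ points $Q_{i'j'}$, $\overline Q_{i'j'}$. The real parts of the complex multiples of the $L_{ij}$ therefore span a space that maps onto $\C^{mk}$.

\smallskip
{\em Choice of $c$.} Consider data consisting of a set $J\subset\{1,\dots,k\}$ and non-negative integers $n_1,\dots,n_m$ and $N_j$, $j\in J$, with
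\begin{equation}\label{budget}
\sum_in_i+\sum_{j\in J}N_j\le N .
\end{equation}
For small $\eps>0$, let $\Sigma_\eps\subset\C^{m|J|}$ be the set of all arrays
\[
\left(\frac{\gamma_i\prod_{l=1}^{n_i}(\zeta_{ij}(\eps)-\eta_{il})}{(\varpi_jA_j)(1,y_{ij}(\eps))}\right)_{1\le i\le m,\ j\in J}.
\]
Here $\gamma_i$ and $\eta_{il}$ are complex, $A_j\in\mathcal P_m$ has exactly $2N_j$ non-real zeros, and the denominators are non-zero. By Lemma \ref{balanced}(i), the real dimension of $\Sigma_\eps$ is at most
\[
\delta=2m+2\sum_in_i+\sum_{j\in J}(m+N_j+1).
\]
The union $\Sigma$ of the sets $\{\eps\}\times\Sigma_\eps$ is semialgebraic, of dimension at most $\delta+1$. Let $\Sigma_0$ be the fibre of $\overline\Sigma$ over $\eps=0$. It lies in $\overline\Sigma\setminus\Sigma$, and so has dimension at most $\delta$ \cite[Proposition 2.8.13]{BCR}.

There are finitely many choices of data, and the sets $\Sigma_0$ do not depend on $c$. Since \eqref{eval} is surjective, we can choose $c\in\mathcal U$ so that, for every choice of data,
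\begin{equation}\label{generic}
(c(Q_{ij}))_{1\le i\le m,\,j\in J}\in\Sigma_0\quad\Longrightarrow\quad\delta\ge2m|J| .
\end{equation}

\smallskip
{\em The sections.} For small $\eps$, the form
\[
f=a_\eps\,c\,\ell_1\cdots\ell_k
\]
has degree $d$ and defines a nodal hyperbolic curve. The $2mr$ points of $V(a_\eps)\cap V(c)$ are non-real. Let $S$ consist of one conjugate pair of these points, together with one point of $V(c)\cap V(\ell_j)$ for each $j$. Apply Proposition \ref{transfer}, with the indices $0$, $c$ and $j$ for $V(a_\eps)$, $V(c)$ and $V(\ell_j)$.

If $\alpha_0\ne\alpha_c$ for some $\eps$, then (c) and (d) give $2N\ge2mr-2$, which is more than we need. So assume that $\alpha_0=\alpha_c$ for all small $\eps$. Then $g_0$ is holomorphic by (a), and all its non-real zeros are counted in (d).

Let $J=\{j:\alpha_j=\alpha_0\}$, and pass to a sequence $\eps\to0$ along which $J$ is constant. If $j\notin J$, then by (c) each of the $2m$ points of $V(a_\eps)\cap V(\ell_j)$ is a zero of $g_0$ or of $g_j$. Therefore
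\begin{equation}\label{first}
N\ge m(k-|J|).
\end{equation}

If $j\in J$, then $g_j$ is holomorphic by (a). On $V(\ell_j)$ we have $\partial_zf=a_\eps c\,\varpi_j$, and all the zeros of $c\,\varpi_j$ on this line are real and simple. By (b),
\[
g_j=c\,\varpi_jA_j,\qquad0\ne A_j\in\mathcal P_m .
\]
Along a subsequence, $A_j$ has a constant number $2N_j$ of non-real zeros, and Proposition \ref{collapse} applies to $g_0$. Then \eqref{budget} holds by (d). By (c), for $j\in J$,
\begin{equation}\label{match}
c_{ij}(\eps)\,(\varpi_jA_j)(1,y_{ij}(\eps))=\gamma_i\prod_{l=1}^{n_i}(\zeta_{ij}(\eps)-\eta_{il}),
\end{equation}
where $c_{ij}(\eps)=(1+o(1))\,c(P_{ij}(\eps))$ tends to $c(Q_{ij})\ne0$.

\smallskip
{\em The count.} We claim that the array $(c_{ij}(\eps))$ lies in the closure of $\Sigma_\eps$. If no $A_j(1,y_{ij}(\eps))$ vanishes, this is immediate from \eqref{match}.

Suppose that $A_j$ has a zero of order $p\ge1$ at $(1,y_{ij}(\eps))$. By \eqref{match}, the number $q$ of those $\eta_{il}$ that equal $\zeta_{ij}(\eps)$ is at least one. Move this zero of $A_j$ by a small $\sigma\ne0$, and its conjugate by $\overline\sigma$. Move these $\eta_{il}$ by a small $\tau$. Different pairs $(i,j)$ involve different zeros, so we can do this for all such pairs at once. The $(i,j)$ entry of the resulting element of $\Sigma_\eps$ is $(C_{ij}+o(1))\tau^q/\sigma^p$, with $C_{ij}\ne0$. Choose $\tau$ so that $C_{ij}\tau^q=c_{ij}(\eps)\sigma^p$, and let $\sigma\to0$. These entries tend to $c_{ij}(\eps)$, and so do the others, by continuity. This proves the claim.

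It follows that $(c(Q_{ij}))\in\Sigma_0$, and so $\delta\ge2m|J|$ by \eqref{generic}. With \eqref{budget} and $|J|\le2m$, this gives
\[
2N\ge2\sum_in_i+\sum_{j\in J}N_j\ge m|J|-|J|-2m\ge m|J|-4m .
\]
Adding \eqref{first}, we obtain $3N\ge mk-4m=2m^2-4m$. The upper bound in the theorem is \eqref{upper}.
\end{proof}

\section{Quartics and twisted pencils}

A smooth hyperbolic quartic has several definite symmetric determinantal representations. We shall select one by means of a topological invariant, and show that a diagonal entry of its adjugate, in a suitable basis, is a totally real interlacer. For other relations between real plane sections of space curves and their topology, see \cite{MO}.

Let $\HH$ be the set of strictly hyperbolic quartics with $f(e)=1$, and let $\HH_{\rm sm}\subset\HH$ consist of those that define smooth curves. For real symmetric $4\times4$ matrices $A$ and $B$, put
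\[
L=zI-xA-yB,\qquad F(A,B)=\det L,\qquad M(\theta)=A\cos\theta+B\sin\theta .
\]
The set $\mathcal S=F^{-1}(\HH)$ consists of the pairs for which $M(\theta)$ has simple eigenvalues for every $\theta$.

For such a pair, choose unit eigenvectors $p(\theta)$ and $q(\theta)$ for the largest and second largest eigenvalues, depending analytically on $\theta\in\R$. Since $M(\theta+\pi)=-M(\theta)$, the matrix with columns
\[
\Phi(\theta)=\bigl(p(\theta),\,p(\theta+\pi),\,q(\theta),\,q(\theta+\pi)\bigr)
\]
is orthogonal. Let $R(s,t)\in SO(4)$ be the rotation through $s$ in the plane of the first two coordinates and through $t$ in the plane of the last two. If
\begin{equation}\label{odd}
p(\theta+2\pi)=-p(\theta),\qquad q(\theta+2\pi)=-q(\theta),
\end{equation}
then $\Phi(0)^{-1}\Phi(\pi)=R(\pi/2,\pi/2)$.

\begin{definition}
A pair $(A,B)\in\mathcal S$ is {\em twisted} if \eqref{odd} holds and the paths
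\[
\Phi(0)^{-1}\Phi(\theta)\quad\text{and}\quad R(\theta/2,\theta/2),\qquad0\le\theta\le\pi,
\]
are not homotopic in $SO(4)$ with fixed endpoints.
\end{definition}

A change of sign of $p$ or $q$ conjugates the first path by a matrix that commutes with the second path, so the definition does not depend on these signs. The twisted pairs form an open and closed subset of $\mathcal S$.

\begin{example}\label{spin}
Let $M(\theta)$ be the action on $\Sym^3\R^2$, by derivation, of
\[
\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
\]
In an orthonormal basis it is symmetric, with eigenvalues $\pm1,\pm3$. We have $M(\theta)=U(\theta)M(0)U(\theta)^{-1}$, where $U(\theta)$ is the action of the rotation of $\R^2$ through $\theta/2$. The space splits into two orthogonal planes, which $U(\theta)$ rotates through $\theta/2$ and $3\theta/2$.

We may take $\Phi(\theta)=U(\theta)\Phi(0)$, and then \eqref{odd} holds. In the basis $\Phi(0)$, the first path in the definition is $U(\theta)$ and the second is $\cos(\theta/2)I+\sin(\theta/2)U(\pi)$. The latter rotates the two planes through $\theta/2$ and $-\theta/2$. The quotient of the paths is thus one full turn in a plane, which generates $\pi_1(SO(4))$. So this pair is twisted.
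\end{example}

\begin{proposition}\label{exists}
Every $f\in\HH_{\rm sm}$ equals $F(A,B)$ for some twisted pair $(A,B)$.
\end{proposition}

\begin{proof}
Let $\mathcal T\subset\HH_{\rm sm}$ be the set of forms that arise from twisted pairs. We show that $\mathcal T$ is non-empty, closed and open, and that $\HH_{\rm sm}$ is connected.

The discriminant of $F(A,B)$ is a polynomial in $(A,B)$, and it is not identically zero, by \cite{HV}. So a generic perturbation of Example \ref{spin} gives an element of $\mathcal T$. The form $F(A,B)$ determines $\tr A^2$ and $\tr B^2$. Hence $F:\mathcal S\to\HH$ is proper, and $\mathcal T$ is closed in $\HH_{\rm sm}$.

For openness it is enough to show that $F$ is a submersion at a pair that defines a smooth curve. Its differential is
\[
(A',B')\longmapsto-x\tr(A'\adj L)-y\tr(B'\adj L).
\]
This maps onto the quartics that vanish at $e$, provided that the ten entries of the symmetric matrix $\adj L$ span the ten-dimensional space of cubics. We check that these entries are linearly independent.

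Since the curve is smooth, $L$ has corank one at each of its points. So the cokernel $\mathcal L$ of $L:\OO(-1)^4\to\OO^4$ is a line bundle on the curve. Locally $L$ is equivalent to $\operatorname{diag}(1,1,1,f)$, and therefore the symmetric square
\[
0\to\Lambda^2(\OO(-1)^4)\to\OO(-1)^4\otimes\OO^4\to\Sym^2(\OO^4)\to\mathcal L^{\otimes2}\to0
\]
is exact. On $\PP^2$ we have $H^0(\OO(-1))=H^1(\OO(-2))=0$, so $\Sym^2\C^4$ injects into $H^0(\mathcal L^{\otimes2})$. This means that no non-zero quadratic form vanishes on all the kernel vectors $u$ of $L$ along the curve. There $\adj L$ is a non-zero multiple of $uu^T$, and the independence follows.

Finally, $\HH$ is a connected open subset of the affine space $\{f(e)=1\}$, by Nuij's theorem. A member of $\HH\setminus\HH_{\rm sm}$ is singular at a pair of distinct conjugate points. Two distinct double points impose six independent conditions on quartics, and the pair depends on four real parameters. So $\HH\setminus\HH_{\rm sm}$ is a semialgebraic set of codimension at least two, and $\HH_{\rm sm}$ is connected.
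\end{proof}

\begin{lemma}\label{plane}
If $(A,B)$ is twisted, there are $s\not\equiv s'$ and $t\not\equiv t'$ modulo $2\pi$ such that $p(s),p(s'),q(t),q(t')$ are linearly dependent.
\end{lemma}

\begin{proof}
Suppose not, and work in the basis $\Phi(0)=(e_1,e_2,e_3,e_4)$. The matrix
\[
\Psi(s,t)=\bigl(p(s),\,p(s+\pi),\,q(t),\,q(t+\pi)\bigr)
\]
is then invertible for all $s$ and $t$. So the path $\Phi(\theta)=\Psi(\theta,\theta)$ is homotopic in $GL_4^+(\R)$ to the path $\Psi(s,0)$ followed by $\Psi(\pi,t)$, where $0\le s,t\le\pi$.

On the first leg the last two columns are $e_3$ and $e_4$. Let $\hat p$ be the projection of $p$ to the plane of $e_1$ and $e_2$. A linear homotopy, fixed at the endpoints, replaces the first two columns by $\hat p(s)$ and $\hat p(s+\pi)$.

By our assumption, $\hat p(s)$ and $\hat p(s')$ are independent whenever $s\not\equiv s'$. Hence $s\mapsto\R\,\hat p(s)$ is a homeomorphism of $\R/2\pi\mathbb Z$ onto $\PP^1(\R)$. The argument of $\hat p$ is therefore monotone and changes by $\pm\pi$ over a period. Since $\hat p(0)=e_1$ and $\hat p(\pi)=e_2$, it changes by exactly $\pi/2$ on $[0,\pi]$.

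The homotopy class of a path in $GL_2^+(\R)$ with given endpoints is determined by the change in the argument of its first column. So the first leg is homotopic to $R(s/2,0)$. In the same way the second leg is homotopic to $R(\pi/2,t/2)$. Together they are homotopic to $R(\theta/2,\theta/2)$. As $GL_4^+(\R)$ retracts onto $SO(4)$, the pair is not twisted, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Normalize the quartic so that $f\in\HH_{\rm sm}$. By Proposition \ref{exists}, $f=F(A,B)$ for a twisted pair. By Lemma \ref{plane}, there is a non-zero vector $v\in\R^4$ such that each of the functions $\langle v,p(\theta)\rangle$ and $\langle v,q(\theta)\rangle$ has two distinct zeros modulo $2\pi$. Put
\[
g=v^T(\adj L)\,v .
\]
This is a cubic with $g(e)=|v|^2>0$. If $\mu$ is an eigenvalue of $M(\theta)$ with unit eigenvector $u$, then
\begin{equation}\label{onoval}
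g=\langle v,u\rangle^2\,\partial_zf\qquad\text{at }(\cos\theta,\sin\theta,\mu).
\end{equation}
So $g$ satisfies \eqref{sign} and is an interlacer.

The largest and second largest eigenvalues parametrize the two ovals of $V(f)$ by $\theta\in\R/2\pi\mathbb Z$, and $\theta$ is a local coordinate on each. Since $f$ is irreducible, $g$ does not vanish identically on an oval. By \eqref{odd}, each of the analytic functions $\langle v,p\rangle$ and $\langle v,q\rangle$ has an odd number of zeros in a period, counted with multiplicity. Each therefore has at least three.

By \eqref{onoval}, $g$ meets each oval with total multiplicity at least six. This accounts for all twelve points of $V(f)\cap V(g)$, and so $g$ is totally real.
\end{proof}

\end{document}
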